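\documentclass[preprintnumbers,nofootinbib,noshowpacs,eqsecnum,prd]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\ab}[1]{\langle #1 \rangle}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}

\begin{document}

\title{Application of generalized cuts to the $n$-graviton amplitude with all plus helicities,\\ exact in the dimension and in the loop mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One-loop amplitudes with all plus helicities can be assembled from on-shell trees. For gravitons, expressions exact in the dimensional regulator $\epsilon$ are known up to six legs, and with a massive particle in the loop for four legs. We derive the amplitude for any number of gravitons, for any mass of a scalar in the loop, and to all orders in $\epsilon$. It is a sum of pentagons and of boxes with two opposite massless corners. The coefficients are given explicitly and depend neither on $\epsilon$ nor on the mass. The same coefficients yield the all plus amplitude of Einstein gravity and the maximally helicity-violating amplitude of ${\cal N}=8$ supergravity, again to all orders in $\epsilon$. In particular, the dimension-shifting relation between these two amplitudes holds at every multiplicity.
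\end{abstract}

\maketitle

\section{Introduction}

The BCFW recursion relations \cite{BCF,BCFW} build tree amplitudes from on-shell three-point amplitudes, and the Feynman-tree theorem \cite{Feynman} expresses loops through trees. Maniatis combined the two to recover the one-loop amplitude of four gluons with plus helicities at order $\epsilon^0$, where $D=4-2\epsilon$ \cite{Maniatis19}, and has since carried the four-gluon calculation to two loops \cite{Maniatis26}. Single cuts had been applied to four and five gluons in \cite{GW}. The all plus amplitudes are a natural first target for such methods, since their cuts consist of simple trees with a massive scalar line \cite{BernMorgan}.

For gluons these amplitudes are by now well understood at one loop. Their limit $\epsilon\to0$ is known for any number $n$ of legs \cite{BCDK,Mahlon}. Bern, Dixon, Dunbar, and Kosower \cite{BDDK} conjectured that they are related to the maximally helicity-violating (MHV) amplitudes of ${\cal N}=4$ super Yang--Mills theory by a shift of the dimension,
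\begin{equation}\label{YMshift}
A_n(1^+,\ldots,n^+)=-2\epsilon(1-\epsilon)(4\pi)^2\,
\frac{A_n^{{\cal N}=4}(1^-,2^-,3^+,\ldots,n^+)}{\ab{12}^4}\bigg|_{\epsilon\to\epsilon-2}.
\end{equation}
Britto, Jehu, and Orta \cite{BJO} proved \eqref{YMshift} and gave both sides for all $n$ and to all orders in $\epsilon$.

Less is known for gravitons. An analogue of \eqref{YMshift} was found for $n=4$ and conjectured for all $n$ in \cite{BDDK}. Bern, Dixon, Perelstein, and Rozowsky \cite{BDPR1,BDPR2} computed the all plus amplitudes exactly in $\epsilon$ for $n\le6$. They transferred the dimension shift from gauge theory to the gravity cuts with the Kawai--Lewellen--Tye relations \cite{KLT}, and so obtained the MHV amplitudes of ${\cal N}=8$ supergravity for $n\le 6$. For larger $n$ they proposed formulas valid up to terms of order $\epsilon$. Four-dimensional cuts of ${\cal N}=8$ supergravity have been analyzed at all multiplicities \cite{ACK,EHPT}, but they do not see these terms. With a massive particle in the loop, the four-graviton amplitudes were computed in \cite{BKZ,BHKR}. We are not aware of an expression exact in $\epsilon$ beyond six gravitons, or of one with a massive loop beyond four.

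Here we give the all plus graviton amplitude for all $n$, exactly in $\epsilon$ and in the mass of a scalar in the loop, together with the ${\cal N}=8$ MHV amplitude exactly in $\epsilon$. Only two kinds of glued trees are needed: five trees on a quintuple cut, and four trees on a quadruple cut with two opposite three-point corners. The dimension shift in gravity follows for all $n$. That relation alone could also be approached by combining the argument of \cite{BDPR2} with the result of \cite{BJO}. Our derivation of it is direct, and the main new result is the explicit form of the amplitudes, Eqs.~\eqref{scalar}--\eqref{sugra} below.

\section{Glueing trees with positive-helicity gravitons}

\subsection{The amplitudes}

We consider $n\ge4$ gravitons with four-dimensional momenta $p_i$ and polarizations, set $\kappa/2=1$, and denote by $M_n$ the sum of the one-loop Feynman diagrams. Our spinors satisfy $s_{ij}=2p_i\cdot p_j=\ab{ij}[ji]$. For a set $S$ of gravitons we write $P_S=\sum_{i\in S}p_i$.

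The loop momentum has a four-dimensional part $l$ and a $(-2\epsilon)$-dimensional part $\mu$. For a particle of mass $m$ we put $\bar\mu^2=\mu^2+m^2$. A \emph{polygon} is a cyclically ordered partition $(K_1,\ldots,K_r)$ of the gravitons into non-empty \emph{corners}. Its propagator momenta, denominators, and integrals are
\begin{equation}
l_j=l+P_{K_1}+\ldots+P_{K_{j-1}},\qquad d_j=l_j^2-\bar\mu^2,\qquad
I_r[f]=\int\frac{d^{-2\epsilon}\mu}{(2\pi)^{-2\epsilon}}\int\frac{d^4l}{(2\pi)^4}\,\frac{f}{d_1\cdots d_r}.
\end{equation}

For two spinors $a$, $b$ we define the antisymmetric form $X_a(P,P')=\langle a|PP'|a\rangle$ and
\begin{equation}\label{H}
H(a,S,b)=\sum_{\tau}\ \prod_{(ij)\in\tau}\frac{[ji]}{\ab{ij}}\ \prod_{i\in S}\big(\ab{ai}\ab{ib}\big)^{\deg_\tau(i)-2},
\end{equation}
where $\tau$ runs over the tree graphs with vertex set $S$. Up to the sign $(-1)^{|S|-1}$ this is the half-soft function of \cite{BDPR2}, in the form found in \cite{NSVW}. We abbreviate it by $H(S)$ when $a$ and $b$ are fixed. From it we form
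\begin{equation}\label{vertex}
v(l,S)=H(S)\,X_a(l,P_S)\,X_b(l,P_S),\qquad d_S=2\,l\cdot P_S+P_S^2,
\end{equation}
and, for $d_K=0$,
\begin{equation}\label{tree}
T(l;K)=\sum_{(S_1,\ldots,S_k)}v(l,S_1)\,\frac{1}{d_{S_1}}\,v(l+P_{S_1},S_2)\,\frac{1}{d_{S_1\cup S_2}}\cdots v(l+P_K-P_{S_k},S_k).
\end{equation}
The sum is over the ordered partitions of $K$ into any number of non-empty sets. We shall see that $T$ is the tree amplitude of the gravitons in $K$ and a scalar line of squared mass $l^2$, and hence does not depend on $a$ and $b$.

For a pentagon the four linear equations $l_1^2=\ldots=l_5^2$ have a unique solution $l=l_*$. With $\mu_*^2=l_*^2$ we define
\begin{equation}\label{c5}
c_5(K_1,\ldots,K_5)=\frac{1}{\mu_*^{10}}\prod_{j=1}^5T(l_j;K_j)\Big|_{l=l_*}.
\end{equation}
For a box $(a,M,b,N)$ whose opposite corners $a$ and $b$ are single gravitons we define
\begin{equation}\label{c4}
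c_4(a,M,b,N)=\frac12\,\big(\langle a|P_M|b]\,\langle b|P_M|a]\big)^2\,H(a,M,b)\,H(a,N,b).
\end{equation}
Below, $\sum c_4$ runs over the unordered pairs $\{a,b\}$ and the unordered splittings $\{M,N\}$ of the other gravitons into non-empty sets. The sum $\sum c_5$ runs over all pentagons up to reflection.

We shall show that a minimally coupled real scalar of mass $m\ge0$ contributes
\begin{equation}\label{scalar}
\boxed{\;M_n^{s}(1^+,\ldots,n^+)=\sum c_4\,I_4[\bar\mu^8]+\sum c_5\,I_5[\bar\mu^{10}]\;}
\end{equation}
for all $n\ge4$ and all $\epsilon$. For Einstein gravity with the graviton states of $D_s$ dimensions, and for ${\cal N}=8$ supergravity, we shall find, with $m=0$,
\begin{align}
M_n^{\rm grav}(1^+,\ldots,n^+)&=\tfrac12D_s(D_s-3)\,M_n^s(1^+,\ldots,n^+),\label{grav}\\
M_n^{{\cal N}=8}(1^-,2^-,3^+,\ldots,n^+)&=\ab{12}^8\Big(\sum c_4\,I_4[1]+\sum c_5\,I_5[\mu^2]\Big).\label{sugra}
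\end{align}
A factor $\mu^8$ changes the radial part of the $\mu$ integration into that of eight more dimensions. In the four-dimensional helicity scheme, $D_s=4$, these equations therefore imply
\begin{equation}\label{shift}
M_n^{\rm grav}(1^+,\ldots,n^+)=-2\epsilon(1-\epsilon)(2-\epsilon)(3-\epsilon)(4\pi)^4\,
\frac{M_n^{{\cal N}=8}(1^-,2^-,3^+,\ldots,n^+)}{\ab{12}^8}\bigg|_{\epsilon\to\epsilon-4}.
\end{equation}

We use the standard facts that on-shell trees are gauge independent and obey the supersymmetric Ward identities, that a cut of a loop integrand is a product of trees summed over physical states, and that scaleless integrals vanish.

The external momenta are taken to be generic, in the following sense:
\begin{enumerate}
\item[(i)] $\ab{ij}\neq0$ for $i\ne j$, and $P_S^2\ne0$ for $2\le|S|\le n-2$.
\item[(ii)] For $r=3,4,5$ the Gram determinant of $r-1$ corner momenta of a polygon is non-zero.
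\item[(iii)] For $r=4,5,6$ the determinant $\det[(l_i-l_j)^2]$ of a polygon is non-zero.
\end{enumerate}
None of these determinants vanishes identically. To see this, make the momenta within each corner collinear, which gives the massless box, pentagon, or hexagon. For a triangle, keep one corner massive. Condition (iii) means that the two solutions of a quadruple cut with $\bar\mu=0$ are distinct, that $\mu_*^2\ne0$, and that six denominators have no common zero.

Until Sec.~\ref{sec:mass} we set $m=0$.

\subsection{The trees}

The function \eqref{H} obeys the recursion relation
\begin{equation}\label{rec}
P_S^2\,H(S)=\sum_{\{A,B\}}X_a(P_A,P_B)\,X_b(P_A,P_B)\,H(A)\,H(B),
\end{equation}
with the sum over the unordered splittings of $S$ into non-empty sets. Relations of this type appear in \cite{BDPR2,KS}, and we include a short proof.

An edge $(kk')$ contributes to \eqref{H} the factor $e_{kk'}=\ab{ak}\ab{kb}\ab{ak'}\ab{k'b}\,[k'k]/\ab{kk'}$, and
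\begin{equation}
X_b(p_k,p_{k'})=e_{kk'}\,\frac{\ab{kk'}}{\ab{ak}\ab{ak'}}.
\end{equation}
Expanding $X_b(P_A,P_B)$ thus joins a tree on $A$ and a tree on $B$ by a marked edge. The right-hand side of \eqref{rec} becomes a sum over trees on $S$, each with its weight in \eqref{H} multiplied by
\begin{equation}
\sum_{(kk')\in\tau}\frac{\ab{kk'}}{\ab{ak}\ab{ak'}}\sum_{i\in A,\,j\in B}\ab{ai}\ab{aj}[ji].
\end{equation}
Here $A\ni k$ and $B\ni k'$ are the two components left by deleting the edge. A pair $i,j$ occurs once for each edge on the path from $i$ to $j$. By the Schouten identity the first factors add up along this path to $\ab{ij}/(\ab{ai}\ab{aj})$. Each pair therefore contributes $s_{ij}$, and the total is $P_S^2$. This proves \eqref{rec}.

Now we introduce commuting parameters with $t_i^2=0$, put $t_S=\prod_{i\in S}t_i$, and define an inverse metric by
\begin{equation}\label{metric}
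G^{\rho\sigma}(x)\,k_\rho k_\sigma=k^2-\sum_St_S\,v(k,S)\,e^{iP_S\cdot x}.
\end{equation}
This form is bilinear in the spinors $\langle a|k$ and $\langle b|k$, so it is described by a $2\times2$ matrix. Each term of the sum has rank one. The coefficient of $t_S$ in the determinant is proportional to the difference of the two sides of \eqref{rec}, so the determinant is constant.

The metric is then K\"ahler, with a potential that differs from the flat one by a multiple of $\sum_St_SH(S)e^{iP_S\cdot x}$. Constancy of the determinant is Pleba\'nski's first heavenly equation \cite{Plebanski}, and so the metric is self-dual and Ricci flat, with $\sqrt{-g}=1$. Its linear terms,
\begin{equation}
v(l,\{i\})=\frac{\langle a|l|i]}{\ab{ai}}\,\frac{\langle b|l|i]}{\ab{bi}},
\end{equation}
describe gravitons of plus helicity. Hence \eqref{metric} is the classical solution which sums all graviton trees attached to a line; see also \cite{RS,AMS}.

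Because $X_a(P,P)=X_b(P,P)=0$, we have $\partial_\rho G^{\rho\sigma}=0$. The Klein--Gordon operator is therefore $l^2-\mu^2-v$. Its Born series is \eqref{tree}, which identifies $T$ with the tree amplitude up to a factor $-i$. Its functional determinant gives
\begin{equation}\label{loop}
M_n^s=\frac12\sum_{\text{polygons}}I_r\Big[\prod_{j=1}^rv(l_j,K_j)\Big].
\end{equation}
The cut of \eqref{loop} on the propagators of a given polygon is $\prod_jT(l_j;K_j)$. The first trees are
\begin{equation}\label{small}
T(l;\{1\})=\frac{\langle a|l|1]^2}{\ab{a1}^2},\qquad
T(l;\{1,2\})=\mu^4\,\frac{[12]^2}{\ab{12}^2}\Big(\frac{1}{2l\cdot p_1}+\frac1{2l\cdot p_2}\Big),
\end{equation}
with $\mu^2=l^2$. We need two properties of $T$ for general $K$.

\emph{Large loop momentum.} Let $l=l^{(0)}+z\,w$, where $d_K=0$ for all $z$ and $w\cdot P_S\ne0$ for every non-empty proper subset $S$ of $K$. The squared mass $\mu^2=l^2$ is allowed to grow with $z$. Then
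\begin{equation}\label{growth}
T(l;K)={\cal O}(z^2),\qquad z\to\infty,
\end{equation}
although single terms of \eqref{tree} grow like $z^{|K|+1}$. This is the counterpart of the behavior under BCFW shifts found in \cite{AK}.

To prove it we write the scalar wave in eikonal form, $\psi=e^{il\cdot x+\chi}$, with $\chi=\sum_St_S\chi_Se^{iP_S\cdot x}$. The wave equation reads
\begin{equation}
G^{\rho\sigma}\big[(l-i\partial\chi)_\rho(l-i\partial\chi)_\sigma-\partial_\rho\partial_\sigma\chi\big]=l^2.
\end{equation}
Its $t_S$ component has the form $d_S\chi_S=F_S$. Here $F_S$ is a polynomial of total degree at most two in $l$ and in the $\chi_A$ with $A\subsetneq S$, and its coefficients do not depend on $l$. Since $d_S$ grows linearly, induction gives $\chi_S={\cal O}(z)$ for all proper subsets of $K$. The amplitude $T$ is the residue at $d_K=0$ of the $t_K$ component of $\psi$. In $e^\chi$ only $\chi_K$ has this pole, so $T=F_K={\cal O}(z^2)$.

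\emph{Small mass.} Let the on-shell momenta $l$ and $l'=l+P_K$ approach null momenta $|a\rangle[\ta|$ and $|b\rangle[\tb|$. Suppose that in the limit $\ab{ai}\ne0$ and $\ab{bi}\ne0$ for $i\in K$, and $d_S\ne0$ for all non-empty proper subsets. Then
\begin{equation}\label{limit}
\frac{T(l;K)}{\mu^4}\;\longrightarrow\;\ab{ab}^2\,H(a,K,b).
\end{equation}

For the proof we take a generic null vector $\xi=|\xi\rangle[q|$ and decompose $l=|a\rangle[\ta|+\mu^2\xi/(2l\cdot\xi)$, and likewise $l'$. We use the resulting $a$ and $b$ as the reference spinors in \eqref{tree}. Then
\begin{equation}
X_a(l,P)=\mu^2\,\frac{\langle a|P|q]}{[q\ta]},\qquad X_b(l',P)=\mu^2\,\frac{\langle b|P|q]}{[q\tb]}.
\end{equation}
The first vertex of each term contains the first factor, and the last vertex contains the second. We extract $\mu^4/([q\ta][q\tb])$ and set $\mu=0$ in the rest. Since now $P_K=|b\rangle[\tb|-|a\rangle[\ta|$, the term with a single vertex gives exactly \eqref{limit}. It remains to show that the other terms cancel.

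Let $g(S)$ be the sum of the initial parts of these terms which end with the propagator $1/d_S$. It satisfies
\begin{equation}\label{grec}
d_S\,g(S)=\langle a|P_S|q]\,X_b(l,P_S)\,H(S)+\sum_{(A,B)}g(A)\,X_a(P_A,P_B)\,X_b(l+P_A,P_B)\,H(B),
\end{equation}
where the splittings of $S$ are now ordered, $d_S=P_S^2+\langle a|P_S|\ta]$, and $X_b(l,P)=\ab{ba}\langle b|P|\ta]$. The solution is
\begin{equation}\label{gsol}
g(S)=\ab{ba}\,\langle b|P_S|q]\,H(S).
\end{equation}
Indeed, on inserting \eqref{gsol}, the terms with $X_b(P_A,P_B)$ reproduce the $P_S^2$ part of the left-hand side by \eqref{rec}. The remaining terms agree by \eqref{rec} and the Schouten identities
\begin{equation}
\begin{split}
\langle b|P|q]\langle a|P|\ta]-\langle a|P|q]\langle b|P|\ta]&=-\ab{ba}[q\ta]\,P^2,\\
\langle b|P|q]\langle b|P'|\ta]-\langle b|P'|q]\langle b|P|\ta]&=-[q\ta]\,X_b(P,P').
\end{split}
\end{equation}
Attaching the last vertex, we find that the terms with more than one vertex add up to a multiple of
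\begin{equation}
\sum_{(A,B)}\langle b|P_A|q]\,\langle b|P_B|q]\,X_a(P_A,P_B)\,H(A)\,H(B),
\end{equation}
summed over the ordered splittings of $K$. This vanishes by the antisymmetry of $X_a$, which proves \eqref{limit}.

\subsection{The sum over the supermultiplet}

Next we replace the scalar by the 256 states of maximal supergravity. We consider polygons with $2\le r\le5$, omitting the bubbles with a single graviton in one corner. We claim that
\begin{equation}\label{cutrel}
\text{Cut}\;M_n^{{\cal N}=8}(1^-,2^-,3^+,\ldots,n^+)=\frac{\ab{12}^8}{\mu^8}\prod_{j=1}^rT(l_j;K_j).
\end{equation}
For gluons the corresponding step was taken in \cite{BJO} with explicit massive superamplitudes \cite{BS,CEKS,EFK}. We use only the supersymmetry algebra.

We view the theory as eleven-dimensional supergravity, with $\mu$ pointing in a fixed one of the seven extra directions. In four-dimensional language $\mu$ is a central charge. On a cut line the sixteen supercharges of one chirality obey $\{Q^A_\alpha,Q^B_\beta\}=\epsilon_{\alpha\beta}Z^{AB}$, where $Z$ is $\mu$ times a constant invertible $8\times8$ matrix. After a constant change of basis,
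\begin{equation}
\{Q_I,Q_J\}=\mu\,\delta_{IJ},\qquad I,J=1,\ldots,16.
\end{equation}
For $\mu\ne0$ this Clifford algebra acts irreducibly on the $2^8$ states.

On the external legs we use the usual Grassmann variables $\eta_i^A$. The order $\eta_i^0$ describes a graviton of plus helicity, and the order $\eta_i^8$ one of minus helicity. The supercharges act on these legs as multiplication by $\theta^A_\alpha=\sum_i\lambda_{i\alpha}\eta_i^A$.

The tree in each corner maps the states of one cut line to those of the next. Let $U(\eta)$ be the product of these maps around the polygon, normalized so that a scalar gives $\prod_jT$. The cut is the supertrace of $U$. The Ward identities of the corners combine to
\begin{equation}
[Q_I,U]=\theta_I\,U.
\end{equation}
One solution of this equation is
\begin{equation}
E=\exp\Big(-\frac1\mu\sum_J\theta_JQ_J\Big)=\prod_{J=1}^{16}\Big(1-\frac{\theta_JQ_J}{\mu}\Big).
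\end{equation}
Then $E^{-1}U$ commutes with all $Q_I$, and Schur's lemma gives $U=u(\eta)\,E$ with a scalar function $u$.

Among the products of distinct $Q_I$, only $Q_1\cdots Q_{16}$ has a non-zero supertrace, and this supertrace is proportional to $\mu^8$. Hence
\begin{equation}
\text{Str}\,U=C\,\frac{\delta^{16}(\theta)}{\mu^8}\,u(\eta),
\end{equation}
with a number $C$ that is independent of $n$, of the polygon, and of the momenta. The coefficient of $\eta_1^8\eta_2^8$ is $C\ab{12}^8u(0)/\mu^8$, because $\delta^{16}(\theta)$ already has degree sixteen.

At $\eta=0$ all external particles are gravitons of plus helicity, and $U(0)=u(0)\,\mathbf 1$. We may evaluate $u(0)$ on any state. A graviton polarized orthogonally to the four dimensions and to $\mu$ obeys the Klein--Gordon equation in the background \eqref{metric}, so $u(0)=\prod_jT(l_j;K_j)$.

The constant is fixed by the four-point amplitude \cite{GSB}, which in our conventions reads \cite{BDPR2}
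\begin{equation}\label{GSB}
M_4^{{\cal N}=8}=\ab{12}^8\,\frac{[12]^2[34]^2}{\ab{12}^2\ab{34}^2}\,\Big(I_4^{1234}[1]+I_4^{1243}[1]+I_4^{1324}[1]\Big).
\end{equation}
Comparing its cuts with \eqref{small} gives $C=1$. This proves \eqref{cutrel}.

The equation $U(0)=u(0)\,\mathbf 1$ also covers Einstein gravity. For $5\le D_s\le11$, Einstein gravity in $D_s$ dimensions is a consistent truncation of supergravity. Its all plus cut is the trace of $U(0)$ over the graviton states, that is, $\frac12D_s(D_s-3)$ times the scalar cut. The integrand is quadratic in $D_s$, so this holds for all $D_s$.

\subsection{Reduction to boxes and pentagons}\label{sec:red}

In a Feynman-type gauge the integrand of $M_n^{{\cal N}=8}/\ab{12}^8$ is, like \eqref{loop}, one half of a sum over polygons with numerators polynomial in $l$ and $\mu^2$. We apply the usual integrand reduction \cite{OPP,GKM}.

Six denominators are linear in the five quantities $l^\rho$ and $l^2-\mu^2$, and they have no common zero. A linear combination of them therefore equals one, which removes all polygons with $r\ge6$. For $r\le5$ we use as polynomial coordinates the $r$ denominators and the $5-r$ components $y$ of $l$ orthogonal to the corner momenta. Cancelling denominators, each polygon is left with a polynomial numerator $\Delta_r(y)$. Tadpoles and bubbles with a single graviton in one corner are not reduced further. They are scaleless, and we set them aside.

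By \eqref{cutrel}, on the cut of any other polygon,
\begin{equation}\label{hier}
R_r\equiv\frac1{\mu^8}\prod_{j=1}^rT(l_j;K_j)=\Delta_r(y)+\sum_{\text{refinements}}\frac{\Delta_{r'}}{\prod d}.
\end{equation}
The sum is over the polygons with $r<r'\le5$ obtained by subdividing corners, and $\prod d$ contains their additional denominators.

For $r=5$ the numerator is the constant $\Delta_5=c_5\,\mu_*^2$. For $r\le4$ we send $y$ to infinity in a generic direction. By condition (ii), $\mu^2=l^2$ grows like $z^2$ and every uncut denominator grows like $z$. Thus \eqref{growth} applies to each corner, and
\begin{equation}\label{count}
R_r={\cal O}(z^{2r-8}).
\end{equation}
We now descend in $r$, in the spirit of the four-dimensional argument of \cite{ACK}. For $r=4$ the pentagon terms in \eqref{hier} tend to zero and $R_4$ is bounded, so $\Delta_4$ is a constant. For $r=3$ both $R_3$ and the sum over refinements tend to zero, so $\Delta_3=0$. In the same way $\Delta_2=0$. Only boxes and pentagons with constant numerators remain.

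We trade the constant $\mu_*^2$ in each pentagon for $\mu^2$. Let $x_j=l_j-l$, and define vectors $u_j$ by $2u_j\cdot(x_i-x_k)=\delta_{ij}-\delta_{kj}$. Then $l-l_*=\sum_jd_ju_j$, and since $x_1=0$,
\begin{equation}
\mu^2-\mu_*^2=\sum_{j=1}^5d_j\;u_j\cdot(l+l_*)-d_1.
\end{equation}
The vector $u_j$ is orthogonal to the corner momenta of the box obtained by cancelling $d_j$. The exchange therefore adds to this box only a constant and a term linear in its coordinate $y$. Counting each polygon together with its reflection, the integrand becomes
\begin{equation}\label{integrand}
\sum_{\text{boxes}}\frac{\beta+\beta'y}{d_1d_2d_3d_4}+\sum_{\text{pentagons}}\frac{c_5\,\mu^2}{d_1d_2d_3d_4d_5}
\end{equation}
with constants $\beta$ and $\beta'$. The terms with $\beta'$ are odd in $y$. They integrate to zero, also when multiplied by a function of $\mu^2$.

The scalar integrand \eqref{loop} has the same cuts as $\mu^8$ times \eqref{integrand}. Reducing their difference and descending from $r=5$, we find that all its numerators $\Delta_r$ vanish. The two integrands thus differ only by the tadpoles and bubbles that we set aside. The same argument proves \eqref{grav}. To obtain \eqref{sugra}, and \eqref{scalar} for $m=0$, it remains to compute $\beta$.

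\subsection{The box coefficients}

On a quadruple cut, $\mu^2$ vanishes at two points $y=\pm y_0$. The pentagons in \eqref{integrand} drop out there, since their fifth denominator is non-zero by condition (iii). Hence
\begin{equation}
\beta=\tfrac12\big[R_4(y_0)+R_4(-y_0)\big].
\end{equation}
At these points the four cut momenta are null. None of them is zero, because $l_j=0$ would give $(P_{K_j}+P_{K_{j+1}})^2=0$.

If a corner has two or more gravitons, its uncut denominators are non-zero. In particular $l_j\cdot p_i\neq0$ and $l_{j+1}\cdot p_i\ne0$ for $i\in K_j$. So \eqref{limit} applies, and the corner is of order $\mu^4$.

A corner with a single graviton $i$ is of one of two types. If $\ab{l_j\,i}\ne0$, then $[l_j\,i]=0$ and $\ab{l_{j+1}\,i}\ne0$, and again the corner is of order $\mu^4$. Otherwise $|l_j\rangle$ and $|l_{j+1}\rangle$ are both proportional to $|i\rangle$, and $T$ stays finite. We call such a corner \emph{aligned}.

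Two adjacent corners cannot both be aligned, since their gravitons would have $\ab{ij}=0$. So at least two corners are of order $\mu^4$. If there are three or more, $R_4$ vanishes at that point. A non-zero value therefore requires a box $(a,M,b,N)$ with $a$ and $b$ aligned.

For given $a$ and $b$ there is exactly one such solution. The momenta on the two sides of $M$ are $|a\rangle[\ta|$ and $|b\rangle[\tb|$, and $P_M=|b\rangle[\tb|-|a\rangle[\ta|$ determines $\ta$ and $\tb$. By \eqref{small} the aligned corners are
\begin{equation}
[\ta\,a]^2=\frac{\langle b|P_M|a]^2}{\ab{ab}^2},\qquad [\tb\,b]^2=\frac{\langle a|P_M|b]^2}{\ab{ab}^2}.
\end{equation}
By \eqref{limit} the other two corners, divided by $\mu^8$, give $\ab{ab}^4H(a,M,b)H(a,N,b)$. One half of the product is $c_4$ of \eqref{c4}. For $n=4$ both pairs of opposite corners contribute, one at each of the two points, and our sum over $\{a,b\}$ includes both. This completes the derivation for $m=0$.

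\subsection{A massive scalar in the loop}\label{sec:mass}

The vertices \eqref{vertex} do not contain $\mu$, so a mass enters \eqref{loop} only through $\mu^2\to\bar\mu^2$. The counterterms for the cosmological constant and for Newton's constant do not contribute, since $\sqrt{-g}=1$ and $R=0$.

The identity between integrands in Sec.~\ref{sec:red} is algebraic and survives this replacement. The two sides of \eqref{scalar} can therefore differ only by tadpoles and by bubbles with null momentum. These are no longer scaleless, but their numerators are polynomials in $l$ and $\bar\mu^2$, and $m$ is their only scale. The difference thus has the form
\begin{equation}\label{rest}
(m^2)^{-\epsilon}\,\pi(m^2),
\end{equation}
with a polynomial $\pi$. We determine it from the limit of large $m$.

The left-hand side of \eqref{scalar} has the heat-kernel expansion in the powers $(m^2)^{2-j-\epsilon}$, $j\ge0$ \cite{Vassilevich}. For a Ricci-flat metric, the coefficients with $j=0,1,2$ are the integrals of $\sqrt{-g}$ times $1$, $R$, and $R_{\rho\sigma\kappa\lambda}R^{\rho\sigma\kappa\lambda}$. The first does not depend on the gravitons, and the second is zero. The third integrand equals the four-dimensional Gauss--Bonnet density, which is a total derivative. So the left-hand side is ${\cal O}(m^{-2-2\epsilon})$.

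On the right-hand side we integrate over $l$ first. For large $\bar\mu^2$ the four-dimensional boxes and pentagons are power series in $1/\bar\mu^2$. The remaining integrals are
\begin{equation}
\int\frac{d^{-2\epsilon}\mu}{(2\pi)^{-2\epsilon}}\,(\mu^2+m^2)^k=(4\pi)^\epsilon\,\frac{\Gamma(\epsilon-k)}{\Gamma(-k)}\,(m^2)^{k-\epsilon},
\end{equation}
and they vanish for $k=0,1,2,\ldots$. So the right-hand side is ${\cal O}(m^{-2-2\epsilon})$ as well. It follows that $\pi=0$ in \eqref{rest}, and \eqref{scalar} holds for every mass.

\section{Discussion}

Let us compare with the known cases. For $n=4$ there is no pentagon, and the two contributions \eqref{c4} to each box are equal. We get
\begin{equation}
M_4^s=\frac{[12]^2[34]^2}{\ab{12}^2\ab{34}^2}\Big(I_4^{1234}[\bar\mu^8]+I_4^{1243}[\bar\mu^8]+I_4^{1324}[\bar\mu^8]\Big).
\end{equation}
For $m=0$ and $\epsilon\to0$ we have $I_4^{1234}[\mu^8]=-i(2s^2+st+2t^2)/(840\cdot16\pi^2)$, with $s=s_{12}$ and $t=s_{23}$. With $u=s_{13}$ and $D_s=4$ this gives the familiar value
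\begin{equation}
M_4^{\rm grav}=-\frac{i}{16\pi^2}\,\frac{[12]^2[34]^2}{\ab{12}^2\ab{34}^2}\,\frac{s^2+t^2+u^2}{120}.
\end{equation}

For $n=5$, Eq.~\eqref{c4} gives
\begin{equation}
2c_4(1,\{2\},3,\{4,5\})=-\frac{[12]^2[23]^2[45]}{\ab{14}\ab{15}\ab{34}\ab{35}\ab{45}}.
\end{equation}
On the pentagon cut each tree is the square of a factor $\langle a|l_j|j]/\ab{aj}$. Two neighboring factors multiply to $-\mu_*^2[j\,j{+}1]/\ab{j\,j{+}1}$, so that
\begin{equation}
2c_5(1,2,3,4,5)=-2\,\frac{[12][23][34][45][51]}{\ab{12}\ab{23}\ab{34}\ab{45}\ab{51}}.
\end{equation}
These are the five-point coefficients of \cite{BDPR1,BDPR2}. They check the derivation independently, since the only amplitude used as input was \eqref{GSB}. For $n=6$ all pentagons are permutations of
\begin{equation}
c_5(1,2,3,4,\{5,6\})=\mu_*^2\,\frac{[12]^2[34]^2[56]^2}{\ab{12}^2\ab{34}^2\ab{56}^2}
\Big(\frac1{2l_5\cdot p_5}+\frac1{2l_5\cdot p_6}\Big)\Big|_{l=l_*}.
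\end{equation}

For general $n$, the integral $I_5[\mu^2]$ is $\epsilon$ times a finite pentagon in $6-2\epsilon$ dimensions. The box terms of \eqref{sugra} thus reproduce the ${\cal N}=8$ formula proposed in \cite{BDPR2}, and the pentagons supply everything that this formula omits. In particular, the boxes receive no corrections with powers of $\mu^2$, and no triangle or bubble appears at any order in $\epsilon$. In the all plus amplitude the pentagons contribute already at order $\epsilon^0$.

The Feynman-tree theorem, applied to \eqref{loop}, leads to phase-space integrals over the same products of trees that we have used. In the four-gluon calculation of \cite{Maniatis19} the double cuts are discarded and the result comes from single cuts in the forward limit. The double cuts of all plus amplitudes are of order $\epsilon$, however, and an exact calculation has to keep them. We have evaluated the cuts at complex momenta instead. The growth \eqref{growth} then fixes the double and triple cuts in terms of the quadruple and quintuple ones, and no forward limit has to be taken.

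The result has some limits. It holds at one loop and for four-dimensional external states. The individual coefficients \eqref{c5} can be singular at special momenta, where the sum has to be defined by a limit. We have also left the standard scalar integrals unexpanded.

\section{Conclusion}

We have obtained the one-loop amplitude of $n$ gravitons with plus helicities for every $n\ge4$, exactly in the dimension and in the mass of a scalar in the loop. It consists of the boxes and pentagons in \eqref{scalar}, whose coefficients are products of explicit on-shell trees.

Two facts produce this form. The sum over the maximal supermultiplet divides each scalar cut by $\mu^8$, and each tree grows at most quadratically with the loop momentum, however many gravitons it contains. As a consequence, one set of coefficients describes the scalar loop, Einstein gravity, and the MHV amplitude of ${\cal N}=8$ supergravity to all orders in $\epsilon$, and the dimension shift \eqref{shift} holds at every multiplicity.

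\end{document}
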